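\documentclass[11pt]{article}

\usepackage{indentfirst}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\ind}{\mathrm{ind}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{center}
{\Large\bf Bounds without Symmetry: Null Geodesic, Lyapunov Exponent, Induced Temperature}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We derive a sharp upper bound on the Lyapunov exponent of an arbitrary complete null geodesic in terms of the temperature induced on a probe string. No symmetry of the spacetime or of the orbit is assumed. In the Penrose limit, self-similar Nambu--Goto strings have worldsheets conformal to Rindler space, and their maximal surface gravity $\kappa_\ind = 2\pi T_\ind$ is fixed by the ground state energy of the geodesic deviation operator. In $D \geq 4$ dimensions, the null energy condition implies $\lambda \leq \sqrt{D-3}\,\kappa_\ind$. For $D=4$, this extends the bound $\lambda \leq 2\pi T_\ind$ from equatorial circular orbits to inclined and chaotic orbits with the same constant, and the averaged null energy condition is not sufficient for it. We determine all periodic orbits that saturate the bound. It holds on every spherical photon orbit of a rotating black hole with anisotropic matter obeying the null energy condition, and it is strict on every inclined orbit of a rotating Kerr black hole.
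\end{abstract}

\section{Introduction} \label{sec:introduction}

Light can be trapped near a black hole, and the instability of the trapped rays is imprinted on both images and gravitational waves. The Lyapunov exponent $\lambda$ of these rays controls the demagnification of photon subrings~\cite{Johnson} and the damping of eikonal quasinormal modes~\cite{Cardoso,Yang}. The bounds on chaos in thermal quantum systems~\cite{MSS} and near horizons~\cite{HT} suggest asking whether this exponent is also limited by a temperature.

Such a temperature arises in the Penrose limit, which replaces the neighborhood of a null geodesic by a plane wave~\cite{Penrose,Blau}. This limit has been applied to photon rings in Refs.~\cite{Fransen,GKR}. Giataganas, Giudice, Kehagias, Quevedo, and Riotto found a probe string with a Rindler worldsheet along the equatorial Kerr photon ring, and showed that its Unruh temperature obeys $\lambda = 2\pi T_\ind$~\cite{GGKQR}. Lee and Gwak then obtained $\lambda \leq 2\pi T_\ind$ for the equatorial rings of rotating black holes with anisotropic matter and a constant equation-of-state parameter~\cite{LeeGwak}. They left orbits outside the equatorial plane as an open problem.

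Related bounds are known for static, spherically symmetric black holes. There, $\lambda \leq \sqrt{D-3}\,\Omega$, where $\Omega$ is the orbital frequency. This was found for charged solutions in Ref.~\cite{Bianchi}, and derived from energy conditions in four dimensions in Refs.~\cite{Gallo,Walia} and in higher dimensions in Ref.~\cite{Anagha}. The null energy condition (NEC) also constrains the stability of light rings in stationary spacetimes~\cite{CBH,Paithankar}. All of these results concern circular orbits, for which the problem is algebraic. A typical trapped ray is not circular: it is inclined in a rotating black hole, and it may be chaotic in a nonintegrable spacetime~\cite{Shipley}. The tidal matrix then varies along the ray, and its instantaneous eigenvalues determine neither the instability nor a string solution.

In this study, we construct exact probe strings along a general null geodesic, identify their maximal surface gravity $\kappa_\ind$, and prove
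\begin{equation*}
\lambda \leq \sqrt{D-3}\,\kappa_\ind = 2\pi\sqrt{D-3}\,T_\ind
\end{equation*}
using only the NEC along that geodesic. The constant is optimal in every dimension $D \geq 4$. The induced temperature bound of Ref.~\cite{LeeGwak} and the spherical bound $\lambda \leq \sqrt{D-3}\,\Omega$ are special cases. We also classify the cases of equality on periodic orbits, and find that the saturation in Ref.~\cite{GGKQR} does not survive on inclined Kerr orbits. Riccati equations are a classical tool for estimating Lyapunov exponents in the absence of conjugate points~\cite{Green,FreireMane}. Trapped rays do have conjugate points, so we use a shifted Riccati equation. The main new ingredient is a quadratic form, built from its solution, whose growth is controlled by the NEC.

The remaining sections are arranged as follows. Sec.~\ref{sec:review} recalls the equatorial bound. Sec.~\ref{sec:string} constructs the strings and the induced temperature. Sec.~\ref{sec:bound} proves the bound, and Sec.~\ref{sec:saturation} determines when it is saturated. Sec.~\ref{sec:rotating} treats rotating black holes. Sec.~\ref{sec:conclusion} collects the results and their limitations.

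\section{Review of Penrose Limit and Equatorial Bound} \label{sec:review}

In this section, we fix the notation and recall the known bound. Consider a complete null geodesic, called a ray, in a smooth spacetime of dimension $D \geq 4$. Its tangent is $u^\mu$, its affine parameter is $s \in \mathbb{R}$, and a prime denotes $\dd/\dd s$. We write
\begin{equation}
d \equiv D-2, \qquad c \equiv \sqrt{d-1} = \sqrt{D-3} \geq 1.
\end{equation}
In a parallel-propagated orthonormal screen basis $e_{(i)}$, $i=1,\dots,d$, the deviation vector $V$ of neighboring rays obeys
\begin{equation}
V'' = A(s) V, \qquad A_{ij} = -R_{\mu\nu\rho\sigma} u^\mu e_{(i)}^\nu u^\rho e_{(j)}^\sigma, \qquad \tr A = -\mathcal{R},
\label{eq:deviation}
\end{equation}
where $A$ is symmetric and $\mathcal{R} \equiv R_{\mu\nu}u^\mu u^\nu$. By the Einstein equations, $\mathcal{R} = \kappa_\mathrm{g} T_{\mu\nu}u^\mu u^\nu$ with $\kappa_\mathrm{g} = 8\pi G$. Below, the NEC means only that $\mathcal{R}(s) \geq 0$ along the ray. The Penrose limit is~\cite{Penrose,Blau}
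\begin{equation}
\dd s^2_{\mathrm{pw}} = (x \cdot A(x^+) x)\,(\dd x^+)^2 + 2\,\dd x^+ \dd x^- + \dd x \cdot \dd x,
\label{eq:plane_wave}
\end{equation}
with $x \in \mathbb{R}^d$ and $x^+ = s$ on the ray.

The Lyapunov exponent is the largest growth rate among the solutions of~\eqref{eq:deviation},
\begin{equation}
\lambda \equiv \max_{V \neq 0} \, \limsup_{s \to \infty} \frac{1}{s} \log |V(s)|.
\end{equation}
We measure all rates with respect to $s$. If a time coordinate obeys $t(s)/s \to \langle t' \rangle > 0$, the coordinate-time rates follow by dividing by $\langle t' \rangle$. This does not affect the ratio $\lambda/\kappa_\ind$.

We call a ray periodic if, for some $\ell>0$ and some orthogonal matrix $O$,
\begin{equation}
A(s+\ell) = O A(s) O^{\mathsf T}.
\label{eq:periodic}
\end{equation}
This holds whenever an isometry shifts the ray along itself by $\ell$, as for light rings and spherical photon orbits. In that case, $e^{\lambda \ell}$ is the spectral radius of the monodromy map $V(s) \mapsto O^{\mathsf T} V(s+\ell)$.

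On the equatorial rings of Refs.~\cite{GGKQR,LeeGwak}, $A = \diag(A_{11},A_{22})$ is constant, with $A_{11}<0<A_{22}$. The surface $x^+=\tau$, $x^1=\sigma$, $x^-=x^2=0$ solves the Nambu--Goto equations and has the induced metric $A_{11}\sigma^2 \dd\tau^2 + \dd\sigma^2$. Hence,
\begin{equation}
\kappa_\ind^2 = -A_{11}, \qquad \lambda^2 = A_{22}, \qquad \kappa_\ind^2 - \lambda^2 = \mathcal{R} \geq 0.
\label{eq:equatorial}
\end{equation}
Both the string solution and the expression for $\lambda$ rely on $A$ being constant.

\section{Probe Strings along General Null Geodesics} \label{sec:string}

Here, we extend the probe string to an arbitrary $A(s)$. Every plane wave~\eqref{eq:plane_wave} has the scaling symmetry $(x^+,x^-,x) \mapsto (x^+,m^2x^-,mx)$, which preserves the equatorial string. We therefore consider timelike worldsheets with this invariance, which are self-similar strings in the sense of Ref.~\cite{Igata}:
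\begin{equation}
x^+ = \tau, \qquad x = \sigma h(\tau), \qquad x^- = \sigma^2 j(\tau), \qquad \sigma>0,
\end{equation}
where the profile $h(\tau) \in \mathbb{R}^d$ is nowhere zero. The mixed component of the induced metric is $\sigma(2j + h \cdot h')$. It can always be removed by multiplying $\sigma$ by a function of $\tau$, so we set $j = -h \cdot h'/2$. The induced metric becomes
\begin{equation}
\dd s_\mathrm{ws}^2 = |h|^2 \left( -\kappa^2 \sigma^2 \dd\tau^2 + \dd\sigma^2 \right), \qquad \kappa^2 \equiv \frac{h \cdot (h'' - Ah)}{|h|^2} > 0.
\label{eq:worldsheet}
\end{equation}

The Nambu--Goto equations state that the embedding is harmonic for this metric, and the factor $|h|^2$ drops out of them. The nonzero Christoffel symbols are
\begin{equation}
\Gamma^i_{++} = -(Ax)^i, \qquad \Gamma^-_{+i} = (Ax)_i, \qquad \Gamma^-_{++} = \tfrac12\, x \cdot A' x.
\end{equation}
The equation for $x^+$ is $\partial_\tau (\kappa\sigma)^{-1} = 0$, so $\kappa$ is constant. As usual for strings in plane waves~\cite{Horowitz}, the transverse equations are linear:
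\begin{equation}
h'' = (A + \kappa^2) h.
\label{eq:profile}
\end{equation}
The equation for $x^-$ is
\begin{equation}
(h \cdot h')'' = h \cdot A' h + 4 h' \cdot (A+\kappa^2) h,
\end{equation}
which follows from~\eqref{eq:profile}. Thus, every nowhere vanishing solution of~\eqref{eq:profile} with $\kappa>0$ gives an exact string, and every string of the above form arises in this way.

In the coordinates $U_\pm = \pm\sigma e^{\pm\kappa\tau}$, the metric~\eqref{eq:worldsheet} is $-|h|^2 \dd U_+ \dd U_-$, and a shift of $\tau$ is a boost. Massless worldsheet fields do not see the factor $|h|^2$. Their vacuum with respect to $U_\pm$ is therefore thermal in $\tau$ at the Unruh temperature $\kappa/2\pi$~\cite{Unruh}. We call $\kappa$ the surface gravity; it is the rate at which worldsheet light rays, $\sigma \propto e^{\pm\kappa\tau}$, peel away from the horizon $\sigma=0$. This notion uses the conformal structure, and the metric itself need not be smooth at $\sigma=0$ when $|h|$ varies.

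As in the equatorial case, we require $h$ to be bounded, so that the string does not stretch without limit. Without this condition, $|h|=e^{\kappa\tau}$ would give an arbitrary temperature even in flat space. To find the allowed values of $\kappa$, we introduce, for compactly supported vector functions $\varphi$,
\begin{equation}
I_\kappa[\varphi] \equiv \int \left[ |\varphi'|^2 + \varphi \cdot (A+\kappa^2) \varphi \right] \dd s, \qquad
\kappa_\ind^2 \equiv - \inf_{\varphi \neq 0} \frac{I_0[\varphi]}{\int |\varphi|^2 \,\dd s}.
\label{eq:kappa_ind}
\end{equation}
In other words, $-\kappa_\ind^2$ is the ground state energy of $-\dd^2/\dd s^2 + A$, and $I_{\kappa_\ind} \geq 0$. We assume that $\kappa_\ind$ is finite, which is automatic for bounded $A$; otherwise, there is nothing to bound.

Let $f_R(s) = f(s/R)$, where $f$ is a smooth cutoff equal to one near zero. Summing $I_0$ over $f_R$ times the $d$ constant basis vectors gives $\int (d f_R'^2 - \mathcal{R} f_R^2)\,\dd s$. Letting $R\to\infty$, we see that the NEC implies $\kappa_\ind^2 \geq 0$. For a bounded solution of~\eqref{eq:profile}, integration by parts gives
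\begin{equation}
I_\kappa[f_R h] = \int f_R'^2 |h|^2 \,\dd s = O(R^{-1}),
\label{eq:cutoff}
\end{equation}
while $\int f_R^2 |h|^2 \dd s$ stays away from zero. Hence, every string with a bounded profile obeys $\kappa \leq \kappa_\ind$.

We next show that this value is attained. Suppose that $\kappa_\ind>0$ and that $A$ and its derivatives are bounded, as they are on a ray confined to a compact part of phase space modulo isometries. The existence of a bounded solution follows from a standard argument of Sch'nol type. The resolvent
\begin{equation}
G_\varepsilon = \left( -\dd^2/\dd s^2 + A + \kappa_\ind^2 + \varepsilon \right)^{-1}
\end{equation}
has $L^2$ norm $1/\varepsilon$. If its $L^\infty$ norm on compactly supported sources were bounded as $\varepsilon \to 0$, its $L^1$ norm would be bounded by symmetry, and its $L^2$ norm by Riesz--Thorin interpolation. This is impossible. There are therefore $\varepsilon_m \to 0$ and functions $\varphi_m$ with
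\begin{equation}
\sup|\varphi_m| = 1, \qquad \sup|G_{\varepsilon_m}^{-1}\varphi_m| \to 0.
\end{equation}
Choose $s_m$ with $|\varphi_m(s_m)| \geq 1/2$. The first two derivatives of $\varphi_m$ are uniformly bounded. By the Arzel\`a--Ascoli theorem, a subsequence of $A(s+s_m)$ and $\varphi_m(s+s_m)$ converges locally uniformly to $A_\infty$ and $h$. The limit $h$ is a nonzero bounded solution of~\eqref{eq:profile} for $A_\infty$ with $\kappa = \kappa_\ind$, and $I_{\kappa_\ind} \geq 0$ still holds for $A_\infty$.

No such solution can vanish. If $h(s_1)=0$, let $\phi_R$ equal $f_R h$ for $s>s_1$ and zero elsewhere. As in~\eqref{eq:cutoff}, $I_{\kappa_\ind}[\phi_R] \to 0$. For a fixed test function $\psi$ and large $R$, the associated bilinear form is
\begin{equation}
I_{\kappa_\ind}[\phi_R,\psi] = -h'(s_1) \cdot \psi(s_1).
\end{equation}
The Cauchy--Schwarz inequality then forces $h'(s_1)=0$, and hence $h \equiv 0$, a contradiction.

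For a periodic ray, $A_\infty$ differs from $A$ only by a shift and a constant rotation, so the string exists on the ray itself. Moreover, the bounded solutions form a finite-dimensional space on which the monodromy preserves $\sup|h|$. On its unit sphere, $|h(s)|$ has a positive minimum for $0 \leq s \leq \ell$, and the monodromy extends this lower bound to all $s$. The worldsheet metric then lies between two constant multiples of the Rindler metric, in the sense that $0<\inf|h|\leq\sup|h|<\infty$.

Thus, $\kappa_\ind$ is the surface gravity of the hottest string with a bounded profile. It is attained on the ray itself in the periodic case, and on a limit of its translates for a general confined ray. We define the induced temperature by
\begin{equation}
T_\ind \equiv \frac{\kappa_\ind}{2\pi}.
\end{equation}
For constant $A$, the number $-\kappa_\ind^2$ is the lowest eigenvalue of $A$, in agreement with~\eqref{eq:equatorial}.

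\section{Bounds on Lyapunov Exponents} \label{sec:bound}

The preceding section expressed the induced temperature through the inequality $I_{\kappa_\ind} \geq 0$. We now use this inequality and the NEC to bound $\lambda$. Neither periodicity nor boundedness of $A$ is needed.

Since $I_{\kappa_\ind} \geq 0$, no nonzero solution of~\eqref{eq:profile} with $\kappa=\kappa_\ind$ vanishes at two points. Otherwise, the piece between the zeros, extended by zero, would be a minimizer with a corner. We can therefore apply Green's construction~\cite{Green,EO}. It states that if $Y_R$ is the matrix solution with $Y_R(R)=0$ and $Y_R'(R)=1$, then $Y_R' Y_R^{-1}$ converges as $R \to \infty$ to a symmetric solution $F$ of
\begin{equation}
F' + F^2 = A + \kappa^2
\label{eq:Riccati}
\end{equation}
on the whole real line. The trace of~\eqref{eq:Riccati} and the NEC give
\begin{equation}
(\tr F)' = d\kappa^2 - \mathcal{R} - \tr F^2 \leq d\kappa^2 - \frac{(\tr F)^2}{d}.
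\label{eq:trace}
\end{equation}
If $\tr F < -d\kappa$ at some point, $\tr F$ diverges at a finite later parameter. If $\tr F > d\kappa$, it diverges at a finite earlier one. Green's solution therefore obeys
\begin{equation}
|\tr F| \leq d\kappa_\ind.
\label{eq:trace_bound}
\end{equation}
In particular, $\kappa_\ind=0$ forces $F=0$ and $A=0$. This is the conjugate point lemma of Hawking and Penrose~\cite{HP}, of which our bound is a quantitative version.

To make~\eqref{eq:trace_bound} strict, take any $\kappa>\kappa_\ind$ and solve~\eqref{eq:Riccati} with this $\kappa$, starting from the value of Green's solution at $s=0$. By Riccati comparison~\cite{EH}, increasing the right-hand side gives a larger solution for $s\geq0$, which exists at least as long. Together with~\eqref{eq:trace} and~\eqref{eq:trace_bound}, this shows that the new solution, again called $F$, obeys
\begin{equation}
-d\kappa_\ind \leq \tr F < d\kappa \qquad (s \geq 0).
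\label{eq:trace_strict}
\end{equation}

We rescale $s$ so that $\kappa=1$. The calculation from here to~\eqref{eq:monotone} uses only~\eqref{eq:Riccati}, the NEC, and $|\tr F|<d$. We decompose $F$ as
\begin{equation}
F = \tanh\eta + \frac{B}{\cosh\eta}, \qquad \tr B = 0, \qquad \beta \equiv \sqrt{\frac{\tr B^2}{d}},
\end{equation}
where $\eta$ is a scalar function. Eq.~\eqref{eq:trace} becomes
\begin{equation}
\eta' = 1 - \beta^2 - \frac{\mathcal{R}}{d}\cosh^2\eta.
\label{eq:eta}
\end{equation}
Any eigenvalue $b_1$ of the traceless matrix $B$ obeys $b_1^2 = (\sum_{i>1} b_i)^2 \leq (d-1)(d\beta^2 - b_1^2)$. Hence,
\begin{equation}
|b_1| \leq c\beta,
\label{eq:eigenvalue}
\end{equation}
with equality only if the other eigenvalues coincide.

For a solution $V$ of~\eqref{eq:deviation}, set $v \equiv V' - FV$. Eq.~\eqref{eq:Riccati} gives $V' = FV + v$ and $v' = -V - Fv$. We then define two vectors, which from now on are denoted by $x$ and $y$:
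\begin{equation}
x \equiv e^{\eta/2}(V+v), \qquad y \equiv e^{-\eta/2}(V-v).
\end{equation}
Using $(V+v)' = (F-1)(V-v)$ and $(V-v)' = (F+1)(V+v)$, we find
\begin{equation}
x' = \frac{\eta'}{2}x + \frac{e^{\eta}By - y}{\cosh\eta}, \qquad y' = -\frac{\eta'}{2}y + \frac{e^{-\eta}Bx + x}{\cosh\eta}.
\label{eq:xy}
\end{equation}
The quantity that controls the instability is
\begin{equation}
\mathcal{N} \equiv e^{c\eta}\left( |x|^2 + |y|^2 \right) = e^{(c+1)\eta}|V+v|^2 + e^{(c-1)\eta}|V-v|^2.
\label{eq:N}
\end{equation}
By~\eqref{eq:xy}, its derivative is
\begin{equation}
e^{-c\eta}\mathcal{N}' = \eta' Z_+ + 4\, x \cdot By, \qquad Z_\pm \equiv (c \pm 1)|x|^2 + (c \mp 1)|y|^2 \geq 0.
\end{equation}
The two combinations $Z_\pm$ obey
\begin{align}
Z_+ + Z_- &= 2c\left(|x|^2+|y|^2\right), \\
Z_+Z_- &= 4c^2|x|^2|y|^2 + (c^2-1)\left(|x|^2-|y|^2\right)^2.
\label{eq:Z}
\end{align}
Inserting~\eqref{eq:eta} and completing a square yields the identity
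\begin{align}
e^{-c\eta}\left( 2c\mathcal{N} - \mathcal{N}' \right)
&= \frac{\mathcal{R}}{d} Z_+ \cosh^2\eta + Z_- + \beta^2 Z_+ - 4\, x \cdot By \nonumber\\
&= \frac{\mathcal{R}}{d} Z_+ \cosh^2\eta + \left( \sqrt{Z_-} - \beta\sqrt{Z_+} \right)^2 \nonumber\\
&\quad + 2\beta\left( \sqrt{Z_+Z_-} - 2c|x||y| \right) + 4\left( c\beta|x||y| - x \cdot By \right).
\label{eq:identity}
\end{align}
All four terms in the last expression are nonnegative: the first by the NEC, the second as a square, the third by~\eqref{eq:Z}, and the fourth by~\eqref{eq:eigenvalue}. Consequently,
\begin{equation}
\mathcal{N}' \leq 2c\,\mathcal{N}.
\label{eq:monotone}
\end{equation}

By~\eqref{eq:trace_strict}, $\eta$ is bounded below for $s \geq 0$. Since $c \geq 1$, Eq.~\eqref{eq:N} shows that $|V|^2$ is at most a constant times $\mathcal{N}$. Restoring the scale of $s$, every deviation vector obeys $|V(s)| \leq C e^{c\kappa s}$ for $s\geq0$. This holds for every $\kappa>\kappa_\ind$. Thus, along any complete null geodesic on which the NEC holds,
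\begin{equation}
\boxed{\;\lambda \leq \sqrt{D-3}\;\kappa_\ind = 2\pi\sqrt{D-3}\;T_\ind.\;}
\label{eq:main}
\end{equation}
For $D>4$ and $\kappa_\ind>0$, matter lowers this bound by a definite amount. Keeping the first term of~\eqref{eq:identity} and using $Z_+ \geq (c-1)(|x|^2+|y|^2)$ gives
\begin{equation}
\lambda \leq c\,\kappa_\ind - \frac{c-1}{2d\,\kappa_\ind} \liminf_{s\to\infty} \frac1s \int_0^s \mathcal{R}(s_1)\,\dd s_1.
\end{equation}

On an unstable photon sphere of a static, spherically symmetric spacetime, $A = \diag(\lambda^2,-\Omega^2,\dots,-\Omega^2)$ in coordinate time, so $\kappa_\ind=\Omega$. Inequality~\eqref{eq:main} then reduces to the bound of Refs.~\cite{Gallo,Walia,Anagha}. The Schwarzschild--Tangherlini black hole saturates it, and the constant is therefore optimal for every $D$.

The pointwise NEC cannot be replaced by its average when $D=4$. To see this, consider the plane wave with
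\begin{equation}
A = \diag\left( 1 - \frac83 \sum_{m\in\mathbb{Z}} \delta(s-m\ell), \; -1 + \frac{8}{3\ell} \right),
\end{equation}
for which $\mathcal{R}$ has zero mean. The monodromy of the first component has trace $2\cosh\ell - \frac83\sinh\ell$, whose modulus is asymptotic to $e^{\ell}/3$. Its ground state energy is $1-k^2$, where $k\tanh(k\ell/2) = 4/3$, and this tends to $-7/9$. For large $\ell$, the second component therefore fixes $\kappa_\ind$, and
\begin{equation}
\lambda = 1 - \frac{\log 3}{\ell} + o(\ell^{-1}), \qquad \kappa_\ind = 1 - \frac{4}{3\ell} + o(\ell^{-1}).
\end{equation}
Since $\log 3 < 4/3$, we have $\lambda > \kappa_\ind$. Replacing the delta functions by narrow smooth wells of the same integral changes the monodromy arbitrarily little, locally uniformly in the energy, so the violation persists for a smooth metric.

\section{Saturation of Bounds on Periodic Orbits} \label{sec:saturation}

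In this section, we determine the periodic rays that obey the NEC and saturate~\eqref{eq:main}. The case $\kappa_\ind=0$ is $A=0$, so we set $\kappa_\ind=1$ and suppose that $\lambda=c$.

We now use Green's solution itself. Its construction gives $F(s+\ell) = OF(s)O^{\mathsf T}$, so $\tr F$ is periodic. If $|\tr F|=d$ at one point, \eqref{eq:trace} and~\eqref{eq:trace_bound} make it so on a half-line, and hence everywhere. Then~\eqref{eq:trace} gives $F=\pm1$, so $A=0$, contradicting $\kappa_\ind=1$. Therefore, $\eta$ and $\beta$ are finite and periodic, and~\eqref{eq:identity} applies.

Take a complex eigenvector $V$ of the monodromy with multiplier of modulus $e^{c\ell}$. The function
\begin{equation}
e^{-2cs}\,\mathcal{N}[\operatorname{Re}V] + e^{-2cs}\,\mathcal{N}[\operatorname{Im}V]
\end{equation}
is periodic, and each term is nonincreasing by~\eqref{eq:monotone}. Both terms are thus constant. It follows that, for some nonzero real solution, all four terms of~\eqref{eq:identity} vanish for all $s$.

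For $D>4$, we have $c>1$ and $Z_\pm>0$. The first term gives $\mathcal{R}=0$, and the second gives $\beta^2 = Z_-/Z_+>0$. The third then gives $|x|=|y|$, so $\beta=1$ and $\eta'=0$. By the fourth term, $B$ has a simple eigenvalue $\pm c$, its other eigenvalues equal $\mp1/c$, and both $x$ and $y$ lie along the simple eigenvector. Eq.~\eqref{eq:xy} shows that $x'$ is parallel to $x$, so this direction is fixed. Hence, $F$ is constant, and $A=F^2-1$ is a constant traceless matrix with multiplicities $1$ and $d-1$. Since $\kappa_\ind=1$ and $\lambda=c$, we obtain, after restoring the scale and up to a constant rotation,
\begin{equation}
A = \kappa_\ind^2 \diag(D-3,-1,\dots,-1).
\label{eq:Tangherlini}
\end{equation}
This is the Penrose limit of the Schwarzschild--Tangherlini photon sphere, and it does saturate the bound.

For $D=4$, we have $Z_+=2|x|^2$ and $Z_-=2|y|^2$. The second term gives $|y|=\beta|x|$. Thus, $x$ never vanishes, and the first term gives $\mathcal{R}=0$. Identify $\mathbb{R}^2$ with $\mathbb{C}$, so that $Bz = b\bar z$ with $|b|=\beta$. The fourth term gives $b=y/\bar x$, and therefore $Bx=y$ and $By=\beta^2x$. For the ratio $\zeta \equiv y/x$, Eqs.~\eqref{eq:eta} and~\eqref{eq:xy} reduce to
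\begin{equation}
\eta' = 1-\beta^2, \qquad \zeta'\cosh\eta = 1+\zeta^2 - (1+\beta^2)\,\zeta\sinh\eta, \qquad |\zeta|=\beta.
\label{eq:zeta}
\end{equation}
In particular,
\begin{equation}
(\beta^2)' = \frac{2(1+\beta^2)}{\cosh\eta}\,S, \qquad S \equiv \operatorname{Re}\zeta - \beta^2\sinh\eta.
\end{equation}
At a maximum of the periodic function $\beta^2$, we have $S=0$. Using $\operatorname{Re}(\zeta^2) = 2(\operatorname{Re}\zeta)^2-\beta^2$ in~\eqref{eq:zeta}, we find at that point
\begin{equation}
S'\cosh\eta = (\beta^2-1)\left( \beta^2\cosh2\eta - 1 \right).
\end{equation}
If the maximum exceeded one, this would give $(\beta^2)''>0$, which is impossible. Hence, $\beta\leq1$ and $\eta'\geq0$ everywhere. Periodicity forces $\eta'=0$, so $\beta=1$ and $S=0$ identically. It follows that $\zeta$ is a constant of modulus one with $\operatorname{Re}\zeta=\sinh\eta$.

Eq.~\eqref{eq:xy} now gives $x'=(1+i\omega)x$, where
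\begin{equation}
\omega = -\frac{\operatorname{Im}\zeta}{\cosh\eta}, \qquad 1+\omega^2 = \frac{2}{\cosh^2\eta} \leq 2.
\end{equation}
Thus, $b = \zeta x/\bar x \propto e^{2i\omega s}$, and $A=F'+F^2-1$ acts as
\begin{equation}
Az = \frac{2(\tanh\eta+i\omega)}{\cosh\eta}\, b\,\bar z.
\end{equation}
The coefficient of $\bar z$ has modulus $1+\omega^2$. After restoring the scale and making a constant rotation, we obtain
\begin{equation}
Az = \left( \kappa_\ind^2+\omega^2 \right) e^{2i\omega s}\,\bar z, \qquad |\omega| \leq \kappa_\ind.
\label{eq:helical}
\end{equation}
These belong to the vacuum homogeneous plane waves of Ref.~\cite{BO}.

Conversely, let $Az=(1+\omega^2)e^{2i\omega s}\bar z$ with $\omega^2\leq1$. The solution $V=(1-i\omega)e^{(1+i\omega)s}$ shows that $\lambda\geq1$. Writing $\varphi=e^{i\omega s}(\varphi_1+i\varphi_2)$ and integrating by parts gives
\begin{equation}
I_1[\varphi] = \int \left[ \varphi_1'^2 + (\varphi_2'+2\omega\varphi_1)^2 + 2(1-\omega^2)\varphi_1^2 \right] \dd s \geq 0,
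\end{equation}
so $\kappa_\ind\leq1$. By~\eqref{eq:main}, $\lambda=\kappa_\ind=1$.

Thus, a periodic ray saturates~\eqref{eq:main} if and only if its tidal matrix is~\eqref{eq:Tangherlini} for $D>4$ or~\eqref{eq:helical} for $D=4$. In both cases, $\mathcal{R}$ vanishes along the whole ray and the eigenvalues of $A$ are constant.

\section{Bounds on Spherical Photon Orbits of Rotating Black Holes} \label{sec:rotating}

Here, we apply these results to the spacetimes of Ref.~\cite{LeeGwak}, with an arbitrary mass function $M(r)$:
\begin{equation}
g = -\frac{\Delta}{\Sigma}\left(\dd t - a\sin^2\theta\,\dd\phi\right)^2 + \frac{\Sigma}{\Delta}\dd r^2 + \Sigma\,\dd\theta^2 + \frac{\sin^2\theta}{\Sigma}\left[(r^2+a^2)\,\dd\phi - a\,\dd t\right]^2,
\end{equation}
where $\Delta=r^2-2rM(r)+a^2$ and $\Sigma=r^2+a^2\cos^2\theta$. In the orthonormal frame displayed by this metric, the source is $\diag(\rho,-\rho,p_\mathrm{t},p_\mathrm{t})$, with~\cite{LeeGwak}
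\begin{equation}
\kappa_\mathrm{g}\rho = \frac{2r^2\partial_rM}{\Sigma^2}, \qquad \kappa_\mathrm{g}p_\mathrm{t} = \kappa_\mathrm{g}\rho - \frac{2\partial_rM+r\partial_r^2M}{\Sigma}.
\end{equation}
A ray with energy $E$, angular momentum $L$, and separation constant $\mathcal{K}$ obeys
\begin{align}
\Sigma^2r'^2 &= W(r) \equiv \left[E(r^2+a^2)-aL\right]^2-\Delta\mathcal{K}, \\
\Sigma^2\theta'^2 &= \mathcal{K}-\left(\frac{L}{\sin\theta}-aE\sin\theta\right)^2.
\end{align}
The squares of the two angular frame components of $u$ add up to $\mathcal{K}/\Sigma$. Therefore,
\begin{equation}
\mathcal{R} = \frac{\kappa_\mathrm{g}\mathcal{K}}{\Sigma}\,(\rho+p_\mathrm{t}).
\label{eq:R_rotating}
\end{equation}

An unstable spherical photon orbit lies at a radius $r_0$ outside the horizon where $W=\partial_rW=0$ and $\partial_r^2W>0$. It has $\mathcal{K}>0$. On an inclined orbit, for which $\mathcal{K}>(L-aE)^2$, the angle $\theta$ oscillates periodically about the equator, so the ray is periodic in the sense of~\eqref{eq:periodic}.

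Varying the initial radius at fixed $E$, $L$, and $\mathcal{K}$ gives a deviation orthogonal to $u$ with $\Sigma\,\delta r'=\sqrt{\partial_r^2W/2}\;\delta r$. The gradient of $r$ is also orthogonal to $u$, so $|\delta r|\leq\sqrt{\Delta/\Sigma}\,|V|$. The radial exponent $\lambda_r$ is thus at most $\lambda$. For every mass function and every inclination, $\rho+p_\mathrm{t}\geq0$ on the orbit implies
\begin{equation}
\lambda_r = \sqrt{\tfrac12\partial_r^2W(r_0)}\;\left\langle\Sigma^{-1}\right\rangle \leq 2\pi T_\ind,
\label{eq:spherical}
\end{equation}
where the brackets denote the average over $s$. Wherever the eikonal relation $\omega_\mathrm{I}=(n+\frac12)\lambda_r$ applies in coordinate time, as it does for Kerr modes of all inclinations~\cite{Yang}, the damping rate of the $n$th overtone obeys $\omega_\mathrm{I}\leq(2n+1)\pi T_\ind$.

The family studied in Ref.~\cite{LeeGwak} has $\partial_rM=c_2r^{-2w}$, with $c_2\geq0$ and $w>1/2$. For it, \eqref{eq:R_rotating} becomes
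\begin{equation}
\mathcal{R} = \frac{2c_2\mathcal{K}\,r^{-2w}}{\Sigma^3}\left[2r^2-(1-w)\Sigma\right].
\end{equation}
At the outer horizon, $\partial_r\Delta\geq0$ gives $r_\mathrm{h}\geq M(r_\mathrm{h})=(r_\mathrm{h}^2+a^2)/(2r_\mathrm{h})$, so $r_\mathrm{h}\geq|a|$. Hence, $\Sigma\leq2r^2$ in the exterior, and the bracket is positive. Inequality~\eqref{eq:spherical} therefore holds on every spherical orbit of this family. By Sec.~\ref{sec:saturation}, it is strict whenever $c_2>0$.

In Kerr spacetime, the tidal matrix of a spherical orbit is known~\cite{Fransen,GGKQR}. In complex notation and a suitable parallel-propagated frame, it is
\begin{equation}
Az = \frac{3M\mathcal{K}}{(r_0-ia\cos\theta)^5}\,\bar z.
\label{eq:Kerr}
\end{equation}
Its eigenvalues are $\pm3M\mathcal{K}\Sigma^{-5/2}$, which vary along the orbit unless $a=0$ or the orbit is equatorial. By Sec.~\ref{sec:saturation}, every inclined orbit of a rotating Kerr black hole has $\lambda<2\pi T_\ind$. This does not conflict with the formal equality in Ref.~\cite{Scramblers}, where the temperature is assigned to the reduced radial geometry and not to a string worldsheet.

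The gap can be evaluated for small $\chi\equiv a/M$. Let $\sin\iota$ be the maximum of $\cos\theta$, and scale $s$ so that $3M\mathcal{K}=r_0^5$. At $\chi=0$, we have $r_0=3M$ and $\cos\theta=\sin\iota\cos s$. Eq.~\eqref{eq:Kerr} takes the form
\begin{equation}
A = \begin{pmatrix} 1+\alpha & \gamma \\ \gamma & -1-\alpha \end{pmatrix}, \qquad \alpha=O(\chi^2), \qquad \gamma=\tfrac53\chi\sin\iota\,\cos\nu s+O(\chi^2),
\end{equation}
with $\nu=1+O(\chi)$. At $\chi=0$, the unstable multiplier is simple, and the lowest Bloch band is simple near its nondegenerate minimum at zero quasimomentum. The band is even in the quasimomentum because $A$ is real, so the minimum stays there. Ordinary perturbation theory therefore applies to both exponents.

To first order, the string profile is $h=(-\gamma/3,\,1)$. The growing deviation is $V=e^{\lambda s}(1,\,\xi)$, where $\xi''+2\xi'+2\xi=\gamma$ gives $\langle\gamma\xi\rangle=\langle\gamma^2\rangle/5$ at leading order. Averaging the second component of~\eqref{eq:profile} and the first component of $e^{-\lambda s}(V''-AV)=0$ yields
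\begin{equation}
\kappa_\ind^2 = 1+\langle\alpha\rangle+\tfrac13\langle\gamma^2\rangle+O(\chi^3), \qquad \lambda^2 = 1+\langle\alpha\rangle+\tfrac15\langle\gamma^2\rangle+O(\chi^3).
\end{equation}
Since $\langle\gamma^2\rangle=\frac{25}{18}\chi^2\sin^2\iota+O(\chi^3)$, we find
\begin{equation}
\left(\frac{2\pi T_\ind}{\lambda}\right)^2 = 1+\frac{5}{27}\,\frac{a^2}{M^2}\sin^2\iota+O\!\left(\frac{a^3}{M^3}\right).
\end{equation}
Thus, inclination opens a gap between the induced temperature and the Lyapunov exponent even in vacuum.

\section{Conclusion} \label{sec:conclusion}

We have extended the induced temperature bound from equatorial photon rings to arbitrary complete null geodesics. The equatorial probe string belongs to a family of exact self-similar strings, whose worldsheets are conformal to Rindler space. The largest surface gravity of those with a bounded profile is given by the ground state energy of the geodesic deviation operator.

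The NEC along the ray implies $\lambda\leq2\pi\sqrt{D-3}\,T_\ind$, with an optimal constant in every dimension $D\geq4$. The proof rests on the identity~\eqref{eq:identity}, which replaces the algebraic relation $\kappa_\ind^2-\lambda^2=\mathcal{R}$ of the equatorial case. It requires no Killing vector, separability, or equation of state. In four dimensions, the averaged NEC is not enough.

On periodic rays, equality holds only for the Schwarzschild--Tangherlini plane wave when $D>4$, and only for the vacuum waves~\eqref{eq:helical} when $D=4$. For rotating black holes with anisotropic matter obeying the NEC, the bound covers all spherical photon orbits. Among those of a rotating Kerr black hole, only the equatorial rings saturate it.

For aperiodic rays, the inequality is proved in full, but the hottest string may exist only on a limiting ray, and we have not classified the cases of equality. The exponent bounded here is classical. Whether it also governs an out-of-time-order correlator on the worldsheet, as found for equatorial rings in Ref.~\cite{GGKQR}, remains open.

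\begin{thebibliography}{99}

\bibitem{Johnson} M.~D.~Johnson et al., Sci. Adv. \textbf{6}, eaaz1310 (2020).

\bibitem{Cardoso} V.~Cardoso, A.~S.~Miranda, E.~Berti, H.~Witek, and V.~T.~Zanchin, Phys. Rev. D \textbf{79}, 064016 (2009).

\bibitem{Yang} H.~Yang, D.~A.~Nichols, F.~Zhang, A.~Zimmerman, Z.~Zhang, and Y.~Chen, Phys. Rev. D \textbf{86}, 104006 (2012).

\bibitem{MSS} J.~Maldacena, S.~H.~Shenker, and D.~Stanford, JHEP \textbf{08}, 106 (2016).

\bibitem{HT} K.~Hashimoto and N.~Tanahashi, Phys. Rev. D \textbf{95}, 024007 (2017).

\bibitem{Penrose} R.~Penrose, ``Any space-time has a plane wave as a limit,'' in \emph{Differential Geometry and Relativity} (Reidel, 1976), p.~271.

\bibitem{Blau} M.~Blau, M.~Borunda, M.~O'Loughlin, and G.~Papadopoulos, Class. Quant. Grav. \textbf{21}, L43 (2004).

\bibitem{Fransen} K.~Fransen, ``Quasinormal modes from Penrose limits,'' arXiv:2301.06999.

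\bibitem{GKR} D.~Giataganas, A.~Kehagias, and A.~Riotto, ``Quasinormal modes and universality of the Penrose limit of black hole photon rings,'' arXiv:2403.10605.

\bibitem{GGKQR} D.~Giataganas, G.~F.~Giudice, A.~Kehagias, F.~Quevedo, and A.~Riotto, ``Black hole photon rings saturate the quantum chaos bound,'' arXiv:2605.29923. Eq.~\eqref{eq:Kerr} is their Eqs.~(3.2) and (3.3) in complex form.

\bibitem{LeeGwak} H.~Lee and B.~Gwak, ``Matter induced bounds: photon ring, Lyapunov exponent, induced temperature,'' arXiv:2610.30736.

\bibitem{Bianchi} M.~Bianchi, A.~Grillo, and J.~F.~Morales, JHEP \textbf{05}, 078 (2020).

\bibitem{Gallo} E.~Gallo and T.~M\"adler, ``Bounds for Lyapunov exponent of circular light orbits in black holes,'' arXiv:2412.10328.

\bibitem{Walia} R.~Kumar Walia, B.~Georgiev, and C.-k.~Chan, ``Universal bounds on black hole observables imposed by energy conditions,'' arXiv:2607.11840.

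\bibitem{Anagha} Anagha V., C.~Fairoos, and T.~K.~Safir, ``Bounds on the Lyapunov exponent of circular null orbits in $n$-dimensional black-hole spacetimes,'' arXiv:2608.18436.

\bibitem{CBH} P.~V.~P.~Cunha, E.~Berti, and C.~A.~R.~Herdeiro, Phys. Rev. Lett. \textbf{119}, 251102 (2017).

\bibitem{Paithankar} K.~Paithankar and S.~Kolekar, ``Light ring stability across spacetime dimensions and theories of gravity,'' arXiv:2611.01917.

\bibitem{Shipley} J.~O.~Shipley and S.~R.~Dolan, Class. Quant. Grav. \textbf{33}, 175001 (2016).

\bibitem{Green} L.~W.~Green, Michigan Math. J. \textbf{5}, 31 (1958).

\bibitem{FreireMane} A.~Freire and R.~Ma\~n\'e, Invent. Math. \textbf{69}, 375 (1982).

\bibitem{Igata} T.~Igata, T.~Houri, and T.~Harada, ``Self-similar motion of a Nambu-Goto string,'' arXiv:1608.03698.

\bibitem{Horowitz} G.~T.~Horowitz and A.~R.~Steif, Phys. Rev. D \textbf{42}, 1950 (1990).

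\bibitem{Unruh} W.~G.~Unruh, Phys. Rev. D \textbf{14}, 870 (1976).

\bibitem{EO} J.-H.~Eschenburg and J.~J.~O'Sullivan, Math. Z. \textbf{150}, 221 (1976).

\bibitem{HP} S.~W.~Hawking and R.~Penrose, Proc. Roy. Soc. Lond. A \textbf{314}, 529 (1970).

\bibitem{EH} J.-H.~Eschenburg and E.~Heintze, Manuscripta Math. \textbf{68}, 209 (1990).

\bibitem{BO} M.~Blau and M.~O'Loughlin, ``Homogeneous plane waves,'' arXiv:hep-th/0212135.

\bibitem{Scramblers} D.~Giataganas et al., ``Black hole mergers as the fastest photon ring scramblers,'' arXiv:2603.08643.

\end{thebibliography}

\end{document}
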